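\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts, amsbsy, amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\bx}{\mathbf x}

\title{Fractional Laplacian in a {\sf V}-shaped waveguide:\\
a proof by concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} Bakharev and Matveenko proved that the restricted
fractional Dirichlet Laplacian in a {\sf V}-shaped waveguide has an eigenvalue
below the essential spectrum, whatever the angle. A short proof of this theorem
is given, using one explicit family of test functions and the strict concavity
of $t\mapsto t^s$. It needs no Caffarelli--Silvestre extension and is the same
for all dimensions and all $s\in(0,1)$. Concavity also yields the monotonicity
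of the eigenvalues in the angle, in a quantitative form.

\medskip

\noindent{\bf AMS classification codes:} Primary: 35R11, Secondary: 35P15, 81Q10.

\section{Introduction}

The purpose of this note is to give an elementary proof that breaking a straight
tube creates a bound state of the restricted fractional Dirichlet Laplacian.

For the ordinary Laplacian the effect is classical. An eigenvalue in the strip
broken at a right angle was found in \cite{ESS}. Other angles were considered in
\cite{Av91}, where sharp bends were shown to carry many eigenvalues, and the
dependence on the angle is analysed in \cite{DLR, DR}. The usual variational
argument goes back to \cite{GJ} and has two steps. One first multiplies the
ground state of the cross-section by a slowly decaying function of the
longitudinal variable, which gives an energy slightly above the threshold. One
then adds a small corrector near the bend to get below the threshold.

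In the fractional case Bakharev and Nazarov \cite{BN} showed that the essential
spectrum is the ray $[\Lambda_\dagger,+\infty)$, where $\Lambda_\dagger$ is the
lowest eigenvalue on the cross-section. Bakharev and Matveenko \cite{BM} proved
that every {\sf V}-shaped waveguide has an eigenvalue below $\Lambda_\dagger$,
and that such eigenvalues are monotone in the angle; they treat smoothly bent
strips in \cite{BM2}. The existence proof in \cite{BM}, the only one known to
us, carries out the two steps above for the Caffarelli--Silvestre extension. The
energy splits into six terms. As the extension decays slowly, the cut-off error
is estimated in three different ways, according to the sign of $n-3+2s$.

Our observation is that for $s<1$ the second step can be dropped, and the
extension with it. The fractional energy is an average of the $s$-th power of
the symbol of the Laplacian. Replacing the symbol by its mean over the
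longitudinal frequency increases the energy, by Jensen's inequality. For a test
function decaying like $e^{-\varepsilon|z|}$ the result is
$\Lambda_\dagger+O(\varepsilon^{1+s})$. But the corner spreads out the
longitudinal frequency, and so the gap in Jensen's inequality is at least
$c\varepsilon$. Thus the energy is already below the threshold. For $s=1$ the
gap vanishes, which is why the local problem needs a corrector.

Several ingredients are not new. The dilation onto a fixed domain is used for
the ordinary Laplacian in \cite{DLR, DR}. Jensen's inequality for Fourier
multipliers is used in \cite[Appendix]{KLS} to compare eigenvalues of fractional
Laplacians of different orders. Closest to our argument is the work of Ignatev,
Nazarov, Nichitenko and Tursunbaev \cite{INNT} on a mixed restricted-regional
operator in a straight half-cylinder. They also use a test function without a
corrector, and they bound the cost of the cut-off by the inequality
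\eqref{elementary} below. Their gain of energy has another source, an explicit
attractive potential contained in that operator.

Sec.~\ref{notation} sets up the problem and moves it to a domain independent of
the angle. To keep the note self-contained, it also reproves the known lower
bound for the essential spectrum. Sec.~\ref{existence} contains the proof of
existence, and Sec.~\ref{monotonicity} deals with the dependence on the angle.

\section{Notation and statement of the problem}
\label{notation}

Fix $n\geqslant2$ and $s\in(0,1)$. Points of $\R^n$ are written as
$\bx=(x,y,z)$ with $x,z\in\R$ and $y\in\R^{n-2}$. The dual variables are
$(\xi,\eta,\zeta)$, and we put $p=(\xi,\eta)$. For $n=2$ there are no $y$ and
$\eta$. The unitary Fourier transform in $\R^d$ is denoted by $\F_d$ and the
$L_2$-norm by $\|\cdot\|$. Given a bounded Lipschitz domain
$\omega\subset\R^{n-1}$ and $\beta\in(0,\pi/2)$, the waveguide is
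\[
\Omega_\beta=\{\bx\in\R^n\colon (x\sin\beta-|z|\cos\beta,\,y)\in\omega\}.
\]

For a domain $\Omega\subset\R^d$, the restricted fractional Dirichlet Laplacian
$\A_s^\Omega$ is the self-adjoint operator in $L_2(\Omega)$ generated by the
form
\[
a_s[u]=\int_{\R^d}|k|^{2s}|\F_du(k)|^2\,dk
\]
on
$\widetilde H^s(\Omega)=\{u\in H^s(\R^d)\colon
\operatorname{supp}u\subset\overline\Omega\}$.
We use three textbook facts.
\begin{enumerate}
\item[(i)] There is a constant $c_{d,s}>0$ such that for $u\in L_2(\R^d)$
\[
a_s[u]=c_{d,s}\iint_{\R^d\times\R^d}
\frac{|u(\bx)-u(\bx')|^2}{|\bx-\bx'|^{d+2s}}\,d\bx\,d\bx',
\]
both sides being finite exactly when $u\in H^s(\R^d)$
\cite[Proposition 3.4]{DPV}.
\item[(ii)] Bounded subsets of $H^s(\R^d)$ are precompact in $L_2(B)$ for every
ball $B$ \cite[Theorem 7.1]{DPV}.
\item[(iii)] The eigenvalues of $\A_s^\Omega$ below its essential spectrum,
repeated according to multiplicity, are exactly those of the numbers
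\[
\lambda_j(\A_s^\Omega)=
\inf_{\substack{E\subset\widetilde H^s(\Omega)\\ \dim E=j}}\
\max_{u\in E,\ \|u\|=1}a_s[u],\qquad j=1,2,\ldots,
\]
that lie below the essential spectrum \cite[Section 4.5]{Davies}.
\end{enumerate}

By (ii), the spectrum of $\A_s^\omega$ is discrete. Let
$\Lambda_\dagger=\lambda_1(\A_s^\omega)$, let $\varphi$ be a corresponding
eigenfunction with $\|\varphi\|=1$, and write
$\widehat\varphi=\F_{n-1}\varphi$. Since $\varphi$ has compact support,
$\widehat\varphi$ is bounded.

Suppose that $u\in H^s(\R^n)$ and that almost every slice $u(\cdot,\cdot,z)$ is
supported in a translate of $\overline\omega$. Then Plancherel's theorem in $z$
gives
\begin{equation}
\label{slices}
a_s[u]\geqslant\int_{\R^n}|p|^{2s}|\F_nu|^2\,dp\,d\zeta
=\int_\R a_s[u(\cdot,\cdot,z)]\,dz\geqslant\Lambda_\dagger\|u\|^2 .
\end{equation}

The next lemma is a part of \cite[Theorem 3]{BN}. Its proof is the standard
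localization argument, arranged as in \cite[Section 2]{INNT}.

\begin{lemma}
\label{lem-ess}
The operator $\A_s^{\Omega_\beta}$ has no essential spectrum below
$\Lambda_\dagger$.
\end{lemma}
\begin{proof}
For $R>0$ let $\theta(z)$ be the point of $[-\pi/2,\pi/2]$ nearest to $z/R$. Put
$\chi_0=\cos\theta$ and $\chi_\pm=\max\{\pm\sin\theta,0\}$. Then
$\chi=(\chi_-,\chi_0,\chi_+)$ is a unit vector, Lipschitz in $z$ with constant
$1/R$. For $u\in\widetilde H^s(\Omega_\beta)$ we have
\[
\sum_j|(\chi_ju)(\bx)-(\chi_ju)(\bx')|^2=|u(\bx)-u(\bx')|^2
+|\chi(z)-\chi(z')|^2\operatorname{Re}u(\bx)\overline{u(\bx')}.
\]
By (i) and the inequality
$2|u(\bx)u(\bx')|\leqslant|u(\bx)|^2+|u(\bx')|^2$,
\[
\sum_ja_s[\chi_ju]-a_s[u]\leqslant
c_{n,s}\|u\|^2\int_{\R^n}\frac{\min\{4,|h|^2/R^2\}}{|h|^{n+2s}}\,dh
=CR^{-2s}\|u\|^2,
\]
where $C$ depends only on $n$ and $s$. Each of the functions $\chi_\pm u$ is
supported in a rotated copy of $\overline\omega\times\R$. As $a_s$ is rotation
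invariant, \eqref{slices} gives
$a_s[\chi_\pm u]\geqslant\Lambda_\dagger\|\chi_\pm u\|^2$. Hence
\[
a_s[u]\geqslant(\Lambda_\dagger-CR^{-2s})\|u\|^2-\Lambda_\dagger\|\chi_0u\|^2 .
\]
If $\lambda$ lies in the essential spectrum, Weyl's criterion provides
normalized $u_k\in\widetilde H^s(\Omega_\beta)$ with $u_k\to0$ weakly in $L_2$
and $a_s[u_k]\to\lambda$. The functions $\chi_0u_k$ are supported in a fixed
ball, so $\|\chi_0u_k\|\to0$ by (ii). Thus
$\lambda\geqslant\Lambda_\dagger-CR^{-2s}$ for every $R$.
\end{proof}

We now transfer the angle from the domain to the symbol. Let
\[
G=\{\bx\in\R^n\colon(x-|z|,\,y)\in\omega\}.
\]
The dilation
$u(x,y,z)=(\sin\beta\cos\beta)^{1/2}\,v(x\sin\beta,y,z\cos\beta)$
preserves the $L_2$-norm and is a bijection between $v\in\widetilde H^s(G)$ and
$u\in\widetilde H^s(\Omega_\beta)$. It turns the symbol of $-\Delta$ into
$\xi^2\sin^2\beta+|\eta|^2+\zeta^2\cos^2\beta$. Therefore
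\begin{equation}
\label{dilation}
a_s[u]=q_\tau[v]\quad\text{with}\quad\tau=\cos^2\beta,
\end{equation}
where, for any $\tau\in[0,1]$,
\[
q_\tau[v]=\int_{\R^n}t_\tau^s\,|\F_nv|^2\,dp\,d\zeta,\qquad
t_\tau=|p|^2+\tau(\zeta^2-\xi^2)\geqslant0 .
\]
For $0<\tau<1$ the symbol $t_\tau$ is comparable to $|p|^2+\zeta^2$, so every
$v\in L_2(\R^n)$ with $q_\tau[v]<\infty$ belongs to $H^s(\R^n)$.

\section{Existence of the discrete spectrum}
\label{existence}

\begin{theorem}
\label{thm-existence}
For all $n\geqslant2$, $s\in(0,1)$ and $\beta\in(0,\pi/2)$, the operator
$\A_s^{\Omega_\beta}$ has an isolated eigenvalue of finite multiplicity below
$\Lambda_\dagger$.
\end{theorem}
\begin{proof}
Let $\tau=\cos^2\beta$. By Lemma~\ref{lem-ess}, (iii) and \eqref{dilation}, it
suffices to find a normalized $v\in\widetilde H^s(G)$ with
$q_\tau[v]<\Lambda_\dagger$. For $\varepsilon>0$ take
\[
v_\varepsilon(\bx)=\sqrt\varepsilon\,e^{-\varepsilon|z|}\,\varphi(x-|z|,y).
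\]
This function is normalized and supported in $\overline G$. Its Fourier
transform in $(x,y)$ equals $\widehat\varphi(p)g(z)$, where
$g(z)=\sqrt\varepsilon\,e^{-(\varepsilon+i\xi)|z|}$. Hence
\begin{equation}
\label{rho}
|\F_nv_\varepsilon|^2=|\widehat\varphi(p)|^2\rho_\varepsilon,\qquad
\rho_\varepsilon=|\F_1g(\zeta)|^2=\frac{2\varepsilon}{\pi}\,
\frac{\xi^2+\varepsilon^2}{|\zeta^2+(\varepsilon+i\xi)^2|^2}.
\end{equation}
By Plancherel's theorem,
\[
\int_\R\rho_\varepsilon\,d\zeta=\|g\|^2=1,\qquad
\int_\R\zeta^2\rho_\varepsilon\,d\zeta=\|g'\|^2=\xi^2+\varepsilon^2 .
\]
So for each $p$ the measure $\rho_\varepsilon\,d\zeta$ is a probability measure,
and the mean of $t_\tau$ with respect to it is
$m_\varepsilon=|p|^2+\tau\varepsilon^2$.

The strictly concave function $t^s$ lies below its tangents. That is, for
$t\geqslant0$ and $m>0$,
\[
D(t,m):=m^s+sm^{s-1}(t-m)-t^s\geqslant0,
\]
with equality only for $t=m$. We integrate $t_\tau^s+D(t_\tau,m_\varepsilon)$
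against $\rho_\varepsilon\,d\zeta$. The linear term drops out and leaves
$m_\varepsilon^s$. Integrating next against $|\widehat\varphi|^2dp$, we obtain
\begin{equation}
\label{identity}
q_\tau[v_\varepsilon]+I_2=I_1,
\end{equation}
where
\[
I_1=\int_{\R^{n-1}}m_\varepsilon^s\,|\widehat\varphi|^2\,dp,\qquad
I_2=\int_{\R^n}D(t_\tau,m_\varepsilon)\,\rho_\varepsilon\,
|\widehat\varphi|^2\,dp\,d\zeta\geqslant0 .
\]

\noindent{\bf Estimate of $I_1$.} For $a,b>0$,
\begin{equation}
\label{elementary}
(a+b)^s-a^s\leqslant\min\{b^s,\,a^{s-1}b\}\leqslant a^{(s-1)/2}\,b^{(s+1)/2},
\end{equation}
since a minimum does not exceed the geometric mean. We take $a=|p|^2$,
$b=\tau\varepsilon^2\leqslant\varepsilon^2$ and use
$a_s[\varphi]=\Lambda_\dagger$ to get
\[
I_1\leqslant\Lambda_\dagger+C\varepsilon^{1+s},\qquad
C=\int_{\R^{n-1}}|p|^{s-1}|\widehat\varphi|^2\,dp .
\]
Here $C<\infty$, because $\widehat\varphi\in L_2\cap L_\infty$ and $0<1-s<n-1$.
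In particular, $q_\tau[v_\varepsilon]$ is finite by \eqref{identity}, so
$v_\varepsilon\in\widetilde H^s(G)$.

\medskip

\noindent{\bf Estimate of $I_2$.} For almost all $(p,\zeta)$ we have $\xi\neq0$
and $\zeta^2\neq\xi^2$, and hence $t_\tau\neq|p|^2$. At these points
\eqref{rho} gives
\[
\lim_{\varepsilon\to0}\varepsilon^{-1}D(t_\tau,m_\varepsilon)\,\rho_\varepsilon
=D(t_\tau,|p|^2)\,\frac{2\xi^2}{\pi(\zeta^2-\xi^2)^2}>0 .
\]
By Fatou's lemma, $\liminf_{\varepsilon\to0}\varepsilon^{-1}I_2>0$. Thus
$I_2\geqslant c\varepsilon$ for some $c>0$ and all small $\varepsilon$.

\medskip

Inserting the two estimates into \eqref{identity}, we find that
\[
q_\tau[v_\varepsilon]\leqslant
\Lambda_\dagger+C\varepsilon^{1+s}-c\varepsilon<\Lambda_\dagger
\]
when $\varepsilon$ is small enough.
\end{proof}

\section{Monotonicity of the discrete spectrum}
\label{monotonicity}

The second result of \cite{BM} follows from the same concavity, now applied in
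the parameter $\tau$.

\begin{lemma}
\label{lem-concave}
If $v\in\widetilde H^s(G)$, $\|v\|=1$ and $0<\tau<\sigma\leqslant1$, then
\[
q_\sigma[v]-\Lambda_\dagger\leqslant
\frac\sigma\tau\,\bigl(q_\tau[v]-\Lambda_\dagger\bigr).
\]
\end{lemma}
\begin{proof}
The symbol $t_\tau$ is affine in $\tau$, so $f(\tau)=q_\tau[v]-\Lambda_\dagger$
is concave on $[0,1]$. The slices of $G$ are translates of $\omega$, so
$f(0)\geqslant0$ by \eqref{slices}. Hence
$f(\tau)\geqslant\frac\tau\sigma f(\sigma)+(1-\frac\tau\sigma)f(0)
\geqslant\frac\tau\sigma f(\sigma)$.
\end{proof}

\begin{theorem}
\label{thm-monotonicity}
For $0<\alpha<\beta<\pi/2$ and every $j\geqslant1$,
\begin{equation}
\label{gap}
\Lambda_\dagger-\lambda_j(\A_s^{\Omega_\alpha})\geqslant
\frac{\cos^2\alpha}{\cos^2\beta}\,
\bigl(\Lambda_\dagger-\lambda_j(\A_s^{\Omega_\beta})\bigr).
\end{equation}
Consequently, if $\A_s^{\Omega_\beta}$ has at least $k$ eigenvalues below
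$\Lambda_\dagger$, the same holds at every smaller angle, and each of the first
$k$ eigenvalues is strictly increasing in the angle on $(0,\beta]$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem-concave} with $\tau=\cos^2\beta$ and
$\sigma=\cos^2\alpha$. Take the maximum over the unit sphere of a
$j$-dimensional subspace of $\widetilde H^s(G)$, and then the infimum over all
such subspaces. By \eqref{dilation}, the result is \eqref{gap}. Since the ratio
of the cosines exceeds one, the other assertions follow from \eqref{gap}, (iii)
and Lemma~\ref{lem-ess}.
\end{proof}

We close with the two limiting angles. The first remark recovers a limit found
in \cite{BM}, and the second is a fractional counterpart of a result of
\cite{Av91}.

\begin{remark}
We have
$\Lambda_\dagger\sin^{2s}\beta\leqslant\lambda_1(\A_s^{\Omega_\beta})
<\Lambda_\dagger$. In particular,
$\lambda_1(\A_s^{\Omega_\beta})\to\Lambda_\dagger$ as $\beta\to\pi/2$.
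\end{remark}
\begin{proof}
The lower bound follows from $t_\tau\geqslant(1-\tau)|p|^2$, \eqref{slices} and
\eqref{dilation}. The upper bound is Theorem~\ref{thm-existence}.
\end{proof}

\begin{remark}
The number of eigenvalues of $\A_s^{\Omega_\beta}$ below $\Lambda_\dagger$ tends
to infinity as $\beta\to0$.
\end{remark}
\begin{proof}
Theorem~\ref{thm-existence} and Lemma~\ref{lem-concave} give a normalized
$v\in\widetilde H^s(G)$ with $q_1[v]<\Lambda_\dagger$. Fix $k$ and put
$w_j=e^{ijNx}v\in\widetilde H^s(G)$ for $j=1,\ldots,k$. The symbol
$t_1=|\eta|^2+\zeta^2$ does not depend on $\xi$. So $\F_nw_j$ and
$t_1^{s/2}\F_nw_j$ are the translates by $jN$ in $\xi$ of two fixed functions
in $L_2(\R^n)$. Distinct translates become orthogonal as $N\to\infty$. Hence the
matrices of the forms $\|\cdot\|^2$ and $q_1$ on $w_1,\ldots,w_k$ tend to $I$
and $q_1[v]I$, respectively. Fix $N$ so large that the span of the $w_j$ has
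dimension $k$ and $q_1<\Lambda_\dagger$ on its unit sphere. By dominated
convergence the matrix of $q_\tau$ is continuous in $\tau\in[0,1]$, so
$q_\tau<\Lambda_\dagger$ on this sphere for all $\tau$ close to $1$. By
\eqref{dilation}, (iii) and Lemma~\ref{lem-ess}, there are at least $k$
eigenvalues below $\Lambda_\dagger$ for all small $\beta$.
\end{proof}

\end{document}
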